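\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\qq{{\mathbb Q}}
\def\rr{{\mathbb R}}
\def\pp{{\mathbb P}}
\def\Osh{{\mathcal O}}
\def\Eff{\operatorname{Eff}}
\def\Nef{\operatorname{Nef}}
\def\Mov{\operatorname{Mov}}
\def\NE{\overline{\operatorname{NE}}}
\def\Aut{\operatorname{Aut}}
\def\PsAut{\operatorname{PsAut}}
\def\Pic{\operatorname{Pic}}
\def\Supp{\operatorname{Supp}}
\def\Gr{\operatorname{Gr}}

\begin{document}

\title[The cone conjecture with Mori dream boundary]{On the cone conjecture for Calabi--Yau pairs with Mori dream boundary}
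\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a rationally connected Calabi--Yau pair which is purely log terminal but not klt. We prove, in every dimension, that the Morrison--Kawamata cone conjecture holds for the nef cone of $X$ if a terminal model of $\lfloor\Delta\rfloor$ is a Mori dream space. For a smooth threefold with a smooth anticanonical K3 surface, this condition is equivalent to the validity of the conjecture on all plt crepant models. Under further assumptions on the boundary we treat the movable cone too, and we show that the Cox ring of $X$ is finitely generated exactly when the pseudo-automorphisms of the pair act on $\Pic(X)$ through a finite group.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a normal complex projective variety of dimension $n\geq 2$, and let $\Delta$ be an effective $\qq$-divisor. The pair $(X,\Delta)$ is \emph{Calabi--Yau} if it is log canonical and $K_X+\Delta\sim_\qq 0$. Write $\Nef^e(X)$ and $\Mov^e(X)$ for the intersections of the nef cone and of the closed movable cone with the cone $\Eff(X)$ generated by effective divisors. The cone conjecture of Morrison, Kawamata and Totaro~\cite{Tot} concerns $\qq$-factorial klt Calabi--Yau pairs. It predicts that $\Aut(X,\Delta)$ acts on $\Nef^e(X)$, and the pseudo-automorphism group $\PsAut(X,\Delta)$ on $\Mov^e(X)$, with rational polyhedral fundamental domains.

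Del Pezzo elliptic varieties were among its early test cases in higher dimension~\cite{CPS}. Laface, Tironi and Ugaglia~\cite{LTU} showed that in degree at most four an infinite Mordell--Weil group is the only obstruction to the finite generation of their Cox rings. Recently F.~Xu~\cite{Xu} proved the conjecture for all rationally connected klt Calabi--Yau pairs, assuming the existence of good minimal models, which is announced in~\cite{OAI}. Without the klt condition the statement is false, as the blow-up of $\pp^2$ at nine very general points shows~\cite{Tot}. For surfaces there is a substitute involving the monodromy group~\cite{Li}.

Here we prove that the conjecture survives beyond the klt case, provided that the non-klt locus has finitely generated Cox ring. Suppose that $(X,\Delta)$ is plt and $S:=\lfloor\Delta\rfloor\neq 0$. Then $S$ is a disjoint union of normal varieties, and adjunction gives a klt pair $(S,\Delta_S)$ with $K_S+\Delta_S\sim_\qq0$. Let $T\to S$ be a $\qq$-factorial terminal model of this pair. We say that $(X,\Delta)$ has \emph{Mori dream boundary} if each component of $T$ is a Mori dream space. If $X$ and $\Delta=S$ are smooth, then $T=S$. A star on a group will denote its image in $\operatorname{GL}(N^1(X))$.

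\begin{introthm}\label{thm:nef}
Let $(X,\Delta)$ be a $\qq$-factorial, rationally connected, plt Calabi--Yau pair with Mori dream boundary. Then $\Aut(X,\Delta)$ acts on $\Nef^e(X)$ with a rational polyhedral fundamental domain. In particular, $X$ has finitely many contractions up to $\Aut(X,\Delta)$, and $\Nef(X)$ is rational polyhedral if and only if $\Aut^*(X,\Delta)$ is finite.
\end{introthm}

The hypotheses are preserved when one blows up a smooth divisor of a smooth anticanonical divisor. So the theorem covers unbounded families of varieties which carry no klt Calabi--Yau boundary. For smooth threefolds the condition on the boundary is the exact one.

\begin{introthm}\label{thm:sharp}
Let $X$ be a smooth rationally connected variety of dimension $n\geq3$ and let $S$ be a smooth anticanonical divisor. If $\Nef(S)$ is not rational polyhedral, then the conclusion of Theorem~\ref{thm:nef} fails after finitely many blow-ups along smooth divisors of $S$. For $n=3$ the following are equivalent:
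\begin{enumerate}
\item the conclusion of Theorem~\ref{thm:nef} holds for every $\qq$-factorial plt Calabi--Yau pair crepant birational to $(X,S)$;
\item the K3 surface $S$ has finitely generated Cox ring.
\end{enumerate}
\end{introthm}

When the boundary has no birational contractions we also obtain the movable cone conjecture, and a criterion of the same kind as the one in~\cite{LTU}.

\begin{introthm}\label{thm:cox}
In the setting of Theorem~\ref{thm:nef}, assume that every effective divisor on $T$ is nef.
\begin{enumerate}
\item The pair $(X,\Delta)$ has finitely many small $\qq$-factorial modifications up to isomorphism, and $\PsAut(X,\Delta)$ acts on $\Mov^e(X)$ with a rational polyhedral fundamental domain.
\item Assume also that $X$ and $\Delta=S$ are smooth and that every nef line bundle on $S$ is globally generated. Then the Cox ring of $X$ is finitely generated if and only if $\PsAut^*(X,\Delta)$ is finite.
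\end{enumerate}
\end{introthm}

We do not know whether Theorem~\ref{thm:cox} holds for an arbitrary Mori dream boundary. None of the three theorems uses abundance or the klt cone conjecture.

As in~\cite{Xu}, we combine a minimal model program, Birkar's boundedness of Fano type fibrations, and a finiteness theorem for polarizations. The last two are not directly available for plt pairs. For boundedness, we show that the normal bundle of $S$ increases along the program and is bounded at its end, and then we retrace the program backwards. For finiteness, which in the klt case is due to Serebrennikov~\cite{Ser}, we use mixed Hodge structures and a variant of Ambro's infinitesimal Torelli argument~\cite{Amb05}.

Section~\ref{sec:models} introduces the models of $X$ and their normal classes, and Section~\ref{sec:mfs} bounds these classes on Mori fibre spaces. Section~\ref{sec:pol} is devoted to polarizations. Theorems~\ref{thm:nef} and~\ref{thm:sharp} are proved in Section~\ref{sec:cones}. Section~\ref{sec:cox} contains the proof of Theorem~\ref{thm:cox} and some examples.

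\section{Models}\label{sec:models}

We use the terminology of~\cite{KM} and the results of~\cite{BCHM} freely. Unless otherwise stated, $(X,\Delta)$ is as in Theorem~\ref{thm:nef}. A quantity is \emph{bounded} if it has a bound depending only on $(X,\Delta)$. Let $r$ be the least positive integer with $r(K_X+\Delta)\sim0$. The log discrepancy $a(E)$ of a divisor $E$ over $(X,\Delta)$ lies in $\frac1r\zz$. Hence $a(E)\geq 1/r$ unless $E$ is a component of $S$.

A \emph{model} is a birational contraction $X\dashrightarrow Y$ to a $\qq$-factorial projective variety which contracts no component of $S$. We denote the transforms of $\Delta$ and $S$ by the same letters, or by $\Delta_Y$ and $S_Y$. The pair $(Y,\Delta)$ is plt, Calabi--Yau and crepant birational to $(X,\Delta)$. A model is \emph{admissible} if $X\dashrightarrow Y$ is small and restricts to an isomorphism between neighbourhoods of $S$ and $S_Y$.

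The different on $S_Y$ is effective, so $T\dashrightarrow S_Y$ is a birational contraction. By~\cite[Proposition~1.11]{HK} there are finitely many rational contractions of $T$. Their targets have finitely generated class groups, and their nef cones are generated by finitely many semiample classes. Moreover $H^1(S_Y,\Osh)=0$. The \emph{normal class}
\[
 N_Y\in N^1(T)
\]
is the pull-back of the restriction of the $\qq$-Cartier divisor $S_Y$ to itself. We also regard it as a class on $S_Y$.

The normal classes of all the models lie in one lattice. Indeed, at a codimension one point of $S_Y$ the variety $Y$ has a cyclic quotient singularity, of order $m$ say. The coefficient of the different there is at least $1-1/m$ and at most $1-1/r$, so $m\leq r$. Thus $r!\,N_Y$ is an integral Weil class on one of finitely many varieties.

Since $K_Y+\Delta-S\sim_\qq -S$ and $(Y,\Delta-S)$ is klt, we can run a $(-S)$-MMP on any model.

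\begin{lemma}\label{lem:mono}
Let $Y\dashrightarrow Y'$ be a birational step of a $(-S)$-MMP on a model. Then $Y'$ is a model and $N_{Y'}-N_Y$ is effective. Along such a program the datum $(T\dashrightarrow S_Y,\,N_Y)$ never repeats.
\end{lemma}
\begin{proof}
The components of $S$ are disjoint and $S$ is positive on the contracted ray, so no component is contracted. Let $p,q$ be the maps from a common resolution to $Y,Y'$. By the negativity lemma, $q^*S_{Y'}-p^*S_Y$ is effective and exceptional, and its support contains the preimage of the exceptional locus in $Y$. This locus meets $S_Y$. Hence the restriction of $q^*S_{Y'}-p^*S_Y$ to the strict transform of $S$ is effective and nonzero. Both assertions follow.
\end{proof}

We will often use the following observation. Let $f\colon Y\to Z$ be a contraction of a model such that $S$ is $f$-ample, and let $A$ be an ample Cartier divisor on $Z$. Then
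\begin{equation}\label{eq:nef}
 N_Y \text{ bounded}\ \Longrightarrow\ (S+cf^*A)|_S \text{ is nef for a bounded } c.
\end{equation}
To see this, test against finitely many curves generating $\NE(S_Y)$.

\section{Mori fibre spaces}\label{sec:mfs}

In this section we bound the normal class at the end of a $(-S)$-MMP. We need a theorem of Birkar~\cite{Bir24}, see also~\cite[Theorem~2.4]{Xu}. Fix $n$ and $v,\epsilon,\delta>0$. Consider projective $\epsilon$-lc pairs $(Y,B)$ of dimension $n$ with a contraction $f\colon Y\to Z$ such that $-K_Y$ is big over $Z$ and $K_Y+B\sim_\qq f^*L$. Suppose that $Z$ has a very ample divisor $A$ with $A^{\dim Z}\leq v$ and $A-L$ ample. Then the pairs $(Y,\Theta)$, where $0\leq\Theta\leq B$ has nonzero coefficients at least $\delta$, form a log bounded family.

\begin{lemma}\label{lem:birkar}
Let $(Y,\Delta)$ be any projective plt pair of dimension at most $n$. Let $f\colon Y\to Z$ be a contraction such that $S=\lfloor\Delta\rfloor$ is $\qq$-Cartier and $f$-ample, and let $A$ be very ample on $Z$. Suppose that $A^{\dim Z}\leq c$, that $r(K_Y+\Delta)\sim rkf^*A$ for an integer $0\leq k\leq c$, and that $(S+cf^*A)|_S$ is nef. Then $Y$ has a very ample divisor with respect to which the degrees of $Y$, $\Delta$ and $f^*A$ are bounded in terms of $n,r,c$.
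\end{lemma}
\begin{proof}
The divisor $S+cf^*A$ is nef, because it is nef on $S$. So $S+(c+1)f^*A$ is ample. Choose a general effective $\qq$-divisor $G$ in its $\qq$-linear equivalence class, and a general $A'\in|f^*A|$. Put $\Theta=\Delta-\frac12S+\frac12A'$ and $B=\Theta+\frac12G$. Then $(Y,B)$ is $\frac1{2r}$-lc and $K_Y+B\sim_\qq(k+1+c/2)f^*A$. Apply Birkar's theorem, with a fixed multiple of $A$.
\end{proof}

Now let $f\colon Y\to Z$ be the Mori fibre space ending a $(-S)$-MMP which starts from an admissible model. Put $z=\dim Z$ and $d=n-z$. Some component of $S_Y$ is $f$-ample, and any other component, being disjoint from it, is finite over $Z$. So every component dominates $Z$. If $d\geq2$, then $S_Y$ is irreducible and $S_Y\to Z$ has connected fibres. If $d=1$, then $S_Y\to Z$ has degree at most two.

\begin{lemma}\label{lem:base}
There is a very ample divisor $A$ on $Z$ of bounded degree such that $f^*A|_{S_Y}$ belongs to a fixed finite set of classes. The cone $\Nef(Z)$ is generated by a bounded number of effective Cartier divisors of bounded $A$-degree.
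\end{lemma}
\begin{proof}
Let $\widetilde Z\to Z$ be the finite part of the Stein factorization of a component of $S_Y$ over $Z$. There are finitely many possibilities for $\widetilde Z$. Either $Z=\widetilde Z$, or $Z$ is the quotient of $\widetilde Z$ by an involution. Since $\Nef(\widetilde Z)$ is rational polyhedral, $\Aut(\widetilde Z)$ has finite orbits in $\Pic(\widetilde Z)$. For each isomorphism class of $\widetilde Z$, fix an invariant ample line bundle $M$ whose section ring is generated in degree one.

Any involution lifts to $M$, and its invariants in the section ring of $2M$ are generated in degrees at most two. So in both cases $4M$ descends to a very ample divisor $A$ on $Z$. For the last assertion, take the norms of fixed effective Cartier generators of $\Nef(\widetilde Z)$.
\end{proof}

\begin{proposition}\label{pro:normal}
The class $N_Y$ is bounded.
\end{proposition}
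\begin{proof}
We may fix a component $S'$ of $S_Y$, its contraction $g\colon S'\to\widetilde Z$, and the class $a=f^*A|_{S'}$. Write $N$ for $N_Y$ on $S'$. The class $N$ is $g$-ample and lies in a fixed lattice. So there is a fixed ample $\qq$-class $h$ on $S'$ such that $N-h$ is $g$-nef. If $R_1,\dots,R_s$ are semiample generators of $\Nef(S')$, then
\begin{equation}\label{eq:dec}
 N=h+\sum\lambda_jR_j+\lambda a,\qquad \lambda_j\geq0,\quad\lambda\in\rr .
\end{equation}

Lemma~\ref{lem:birkar}, applied to a general fibre $F$ of $f$ over a point, bounds $(S|_F)^d$. For $d\geq2$ this is the volume of $N$ on a general fibre of $g$. Hence $\lambda_j$ is bounded whenever $R_j$ is not numerically trivial on that fibre. This settles the case $z=0$.

Let $z\geq1$ and let $C\subseteq Z$ be the intersection of $z-1$ general members of $|A|$. Denote by $Y_C$ and $S'_C$ its preimages. If $R_j$ is trivial on the general fibre of $g$, then it is pulled back from a birational model of $\widetilde Z$. Its restriction to $S'_C$ is then numerically a multiple of $a$. So~\eqref{eq:dec} gives
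\[
 N|_{S'_C}\equiv (h+N^\flat+ta)|_{S'_C},
\]
with $N^\flat$ nef and bounded. By Lemma~\ref{lem:mono} the class $N_Y-N_X$ is effective. Thus $N\cdot h^{d-1}\cdot a^{z-1}$ is bounded from below, and so is $t$. Therefore $N+ca-h$ is nef on $S'_C$ for a bounded $c$.

This holds for each component of $S_Y$, so Lemma~\ref{lem:birkar} applies to $Y_C\to C$ with $k=z-1$. It bounds the first term in
\[
 (S+cf^*A)^{d+1}\cdot Y_C\ \geq\ (N+ca)^d\cdot S'_C\ \geq\ (N+ca)\cdot h^{d-1}\cdot a^{z-1}.
\]
Hence $N\cdot h^{d-1}\cdot a^{z-1}$ is bounded from above too.

Suppose that the classes $N$ are unbounded. After normalizing, a subsequence converges to a nonzero class $E$ which is $g$-nef and satisfies $E\cdot h^{d-1}\cdot a^{z-1}=0$. It is pseudoeffective, because $N_Y-N_X$ is effective. Since $T$ is a Mori dream space, $E$ is represented by an effective $\rr$-Cartier divisor. The vanishing of the intersection number says that the image of this divisor has codimension at least two in $\widetilde Z$. An effective $g$-nef divisor with this property is zero by the negativity lemma~\cite[Lemma~3.3]{Bir12}, a contradiction.
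\end{proof}

\section{Polarizations}\label{sec:pol}

This section proves the following finiteness statement.

\begin{proposition}\label{pro:pol}
Fix $c>0$. Consider the triples $(Y,\Delta,H)$, where $Y$ is an admissible model and $H$ is the numerical class of a very ample divisor with $H^n+H^{n-1}\cdot\Delta\leq c$. They fall into finitely many isomorphism classes.
\end{proposition}

We use the algebraicity of Hodge loci~\cite{CDK,BPS} in the following form. In an admissible graded-polarized variation of integral mixed Hodge structure over a smooth variety, the Hodge classes of weight zero whose image in $\Gr^W_0$ has Hodge norm at most a given constant form an algebraic variety, finite over the base.

\subsection{The cyclic cover}
Adjoin to $\cc(X)$ an $r$-th root $\Omega$ of a rational $r$-canonical form with divisor $-r\Delta$. The Galois group $\mu_r$ acts on the $n$-form $\Omega$ by a character $\chi$. A subscript $\chi$ will denote the corresponding eigenspace.

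For a model $Y$ the cover restricts to an \'etale cover $V$ of $Y_{\rm reg}\setminus\Supp\Delta$. Let $W$ be an equivariant smooth projective compactification of $V$ which maps to $Y$ and has simple normal crossing boundary. If a divisor $F\subset W$ lies over the valuation $E$ with ramification index $e$, then
\[
 \operatorname{ord}_F(\Omega)+1=e\,a(E).
\]
So the polar divisor $P$ of $\Omega$ is reduced and lies over $S_Y$. It is smooth because the pair is plt. Let $U\subseteq W\setminus P$ be the complement of the preimage of $S_Y$.

\begin{lemma}\label{lem:hodge}
We have $F^nH^n(U,\cc)_\chi=\cc\,\Omega$ and $H^{n,2}(W)_\chi=0$.
\end{lemma}
\begin{proof}
A rational $n$-form of type $\chi$ is $u\Omega$ with $u\in\cc(Y)$. If it is regular on $U$ and has logarithmic poles outside, then $u$ has no poles on $Y$. This gives the first equality. Similarly, the $\chi$-part of the direct image of $\omega_W$ on $Y$ is $\Osh_Y(-S)$. By Grauert--Riemenschneider vanishing, $H^{n,2}(W)_\chi=H^2(Y,\Osh_Y(-S))$. This is zero, since $H^1(\Osh_{S_Y})=0$ and $H^2(\Osh_Y)=0$.
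\end{proof}

Let $\mathsf A(W)\subseteq H^n(W,\qq)$ be the smallest Hodge substructure whose complexification contains $F^{n-1}H^n(W,\cc)_\chi$. By Lemma~\ref{lem:hodge} it is primitive for every invariant ample class. So it is polarized by the cup product, and its Hodge norm does not depend on the ample class. Its orthogonal complement $\mathsf K(W)$ for the cup product satisfies $F^{n-1}\mathsf K(W)_\chi=0$.

Let $W'$ be such a variety for a second model, and let $W''$ be a smooth equivariant model dominating both. Pull-back embeds $\mathsf A(W)$ and $\mathsf A(W')$ isometrically in $\mathsf A(W'')$, and push-forward is the adjoint map. So the birational correspondence maps $\mathsf A(W)$ to $\mathsf A(W')$ with norm at most one. By Poincar\'e duality, the map
\begin{equation}\label{eq:norm}
 H^n(W',\qq)\longrightarrow H^n(W,\qq)/\mathsf K(W)
\end{equation}
has norm at most one for the Hodge metric of any invariant ample class on $W'$.

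Finally, let $\mathsf T(P)\subseteq H^{n-1}(P,\qq)$ be the smallest Hodge substructure whose complexification contains $H^{n-1,0}(P)$. It is polarized by the cup product, and birational correspondences identify these structures isometrically. Every nonzero substructure of $\mathsf T(P)$ has a nonzero $(n-1,0)$-part. In particular, $\mathsf T(P)$ injects into the cohomology of any dense open subset of $P$.

\subsection{Isotriviality}
\begin{proof}[Proof of Proposition~\ref{pro:pol}]
The triples are fibres of finitely many polarized families. By Noetherian induction it suffices to treat a family $(Y_t,\Delta_t,H_t)$ over a smooth irreducible variety $B$, in which the admissible models form a Zariski dense subset $\Sigma$. We must show that the fibres over a dense open set are isomorphic. We may shrink $B$ and replace it by \'etale covers. So we assume that the fibres are normal and that $\Omega_t,V_t,W_t,P_t$ are defined in the family, with relative simple normal crossings. The index $0$ will denote the objects attached to $X$ itself.

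\emph{Step 1. A constant quotient.} For $t\in\Sigma$ the birational correspondence gives an integral isometric embedding of Hodge structures $\mathsf T(P_0)\to H^{n-1}(P_t)$. These are Hodge classes of fixed norm. Some component of their Zariski closure in the Hodge locus dominates $B$. After passing to it, the spaces $\mathsf T(P_t)$ form a constant subvariation. Let
\[
 \mathbb L_t\subseteq H^n(W_t\setminus P_t)
\]
be the preimage of $\mathsf T(P_t)(-1)$ under the residue map. This is an admissible variation with weights $n$ and $n+1$, and it contains $\Omega_t$.

Let $\mathsf M$ be the quotient of $H^n(U_0)$ by the image of $\mathsf K(W_0)$, with the induced lattice. For $t\in\Sigma$ the map $Y_t\dashrightarrow X$ is an isomorphism near $S$, so the birational map $U_t\dashrightarrow U_0$ is proper. Restriction to $U_t$, followed by the correspondence, gives an integral equivariant morphism of mixed Hodge structures
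\[
 \varphi_t\colon\mathbb L_t\to\mathsf M .
\]
Its graded part of weight $n$ has bounded norm by~\eqref{eq:norm}. Its graded part of weight $n+1$ is determined by its effect on the residues of logarithmic $n$-forms. It is therefore the restriction of the isometry $\mathsf T(P_t)\cong\mathsf T(P_0)$, followed by a fixed map, and has bounded norm too. Passing again to a component of a Zariski closure, we obtain a flat morphism $\varphi\colon\mathbb L\to\mathsf M$ which equals $\varphi_t$ for $t$ in a dense subset. We still call this subset $\Sigma$.

\emph{Step 2. The derivative of $\Omega$.} By Lemma~\ref{lem:hodge}, $\varphi(\Omega)$ takes values in the fixed line $F^n\mathsf M_\chi$. It is nonzero at the points of $\Sigma$. So for $t\in\Sigma$ and a tangent vector $\eta$ at $t$, there is $\lambda\in\cc$ such that
\[
 \beta=\nabla_\eta\Omega-\lambda\Omega\in F^{n-1}(\mathbb L_t)_\chi
\]
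is killed by $\varphi_t$. Since $F^{n-1}\mathsf K(W_0)_\chi=0$, strictness shows that $\beta$ maps to zero in $H^n(U_0)$.

Hence $\beta$ vanishes on the open set $V^\circ\subseteq V_t$ over which $Y_t\dashrightarrow X$ is an isomorphism. Its residue lies in $\mathsf T(P_t)$ and vanishes on a dense open set, so it is zero. Thus $\beta$ has weight $n$. The complement of $V^\circ$ in $V_t$ has codimension at least two. So the kernel of $H^n(V_t)\to H^n(V^\circ)$ has Hodge types $(p,q)$ with $p,q\geq2$, and its part of weight $n$ meets $F^{n-1}$ trivially. We conclude that $\beta|_{V_t}=0$.

In particular the image of $\nabla\Omega$ in $\Gr_F^{n-1}H^n(V_t)\otimes\Omega^1_B$ vanishes for $t\in\Sigma$. This is an algebraic condition, so it holds on all of $B$.

\emph{Step 3. A vector field.} Restrict the family to a disc with coordinate $t$, and denote the total spaces by $\mathcal W$ and $\mathcal Y$. The class of Step~2 is the obstruction to lifting $\Omega$ to an absolute $n$-form $\widetilde\Omega$ on $\mathcal W$ with logarithmic poles along the boundary. So such a lift exists, and we may take it of type $\chi$. Let $\xi$ be the meromorphic vector field defined by $\iota_\xi\widetilde\Omega=0$ and $\xi(t)=1$. It is $\mu_r$-invariant, so it descends to $\mathcal Y$. It is holomorphic in codimension one outside the support of $\Delta$.

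Take coordinates $t,y,z_1,\dots,z_{n-1}$ at a general point of a component $\{y=0\}$ of $\Delta$, with coefficient $0<b\leq1$. Write $\xi=\partial_t+\xi_0\,y\partial_y+\sum\xi_j\partial_{z_j}$. Up to a unit,
\[
 dt\wedge\widetilde\Omega=y^{1-b}\,dt\wedge\frac{dy}{y}\wedge dz_1\wedge\dots\wedge dz_{n-1}.
\]
Since $\widetilde\Omega=\iota_\xi(dt\wedge\widetilde\Omega)$ is logarithmic, each $y^{1-b}\xi_j$ with $j\geq 0$ is holomorphic on the cover. So the integer $\operatorname{ord}_y\xi_j$ is at least $b-1$, hence nonnegative.

By normality $\xi$ is a holomorphic vector field on $\mathcal Y$, tangent to $\Delta$. As the family is proper, its flow identifies nearby fibres together with their boundaries and the numerical classes of their polarizations. Since $B$ is connected, all the fibres are isomorphic.
\end{proof}

\section{Cones}\label{sec:cones}

We first collect two facts about cones. Then we retrace the minimal model program and prove Theorems~\ref{thm:nef} and~\ref{thm:sharp}.

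\subsection{Extremal rays and fundamental domains}
The next lemma adapts Shokurov's argument for polytopes of nef adjoint divisors.

\begin{lemma}\label{lem:rays}
Let $Y$ be a model and let $D_1,\dots,D_m$ be effective divisors such that each $(Y,\Delta+\epsilon D_j)$ is log canonical, with $\epsilon>0$. Let $R$ be an extremal ray of $\NE(Y)$ not in the image of $\NE(S_Y)$. Then every component of $S$ is nonnegative on $R$. Moreover, either $D_j\cdot R\geq0$ for all $j$, or $R$ is spanned by a curve $C_R$ with $D_j\cdot C_R\geq-2n/\epsilon$ for all $j$.

Consequently $\Nef(Y)\cap\Pi$ is rational polyhedral for every rational polyhedral cone $\Pi\subseteq\Eff(Y)$.
\end{lemma}
\begin{proof}
The cone $\NE(Y)$ is the sum of the image of $\NE(S_Y)$ and of the closed cone spanned by the curves not contained in $S$. This gives the first assertion. If $D_j\cdot R<0$, then $R$ is negative for $K_Y+\Delta+\epsilon D_j\equiv\epsilon D_j$. Take for $C_R$ a curve of least degree in $R$ and apply the bound on the length of extremal rays.

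For the consequence, we may enlarge $\Pi$ so that it is generated by the components of $S$ and by divisors $D_j$ containing none of them. As the pair is plt, a suitable $\epsilon$ exists. The cone $\NE(S_Y)$ imposes finitely many inequalities on $\Pi$. The other inequalities have coefficients in a lattice and bounded from below. By Dickson's lemma, finitely many of them imply the rest.
\end{proof}

We recall two results of Looijenga~\cite[Theorem~3.8, Proposition~4.1, Application~4.14]{Loo}. Let $\mathcal C$ be an open convex cone containing no line, and let $\mathcal C_+$ be the convex hull of the rational points of its closure. Let $\Gamma$ be a linear group preserving $\mathcal C$ and a lattice. First, for rational polyhedral cones $\Pi,\Pi'\subseteq\mathcal C_+$ there are only finitely many intersections $\gamma\Pi\cap\Pi'$ with $\gamma\in\Gamma$. Second, if $\Gamma\Pi\supseteq\mathcal C$, then $\Gamma\Pi=\mathcal C_+$ and $\Gamma$ has a rational polyhedral fundamental domain in $\mathcal C_+$.

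\begin{lemma}\label{lem:loo}
Let $\mathcal C$ be the nef cone or the closed movable cone of $X$. Let $\Gamma$ be a linear group preserving $\mathcal C$, $\Eff(X)$ and a lattice. If $\Pi\subseteq\mathcal C\cap\Eff(X)$ is rational polyhedral and $\Gamma\Pi$ is dense in $\mathcal C$, then $\Gamma$ has a rational polyhedral fundamental domain in $\mathcal C\cap\Eff(X)$.
\end{lemma}
\begin{proof}
Any effective class lies in a rational polyhedral cone $\Pi'\subseteq\Eff(X)$ whose interior contains an ample class. By the first result, applied to the big cone, $\Gamma\Pi\cap\Pi'$ is closed. It is dense in $\mathcal C\cap\Pi'$, hence equal to it. So $\Gamma\Pi=\mathcal C\cap\Eff(X)$, and the second result applies.
\end{proof}

\subsection{Retracing the program}
Call a real class \emph{generic} if it lies on no rational hyperplane. Scaling by such classes is a device of Koll\'ar~\cite{Kol}.

\begin{proposition}\label{pro:back}
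Let $X_0$ be an admissible model and let $L$ be a generic ample class on $X_0$. Then there are a very ample divisor $H$ and effective integral divisors $D_1,\dots,D_m$ on $X_0$ such that $L$ lies in the cone generated by $S,D_1,\dots,D_m$, and such that
\[
 m,\qquad H^n,\qquad H^{n-1}\cdot\Big(\Delta+\sum D_j\Big)
\]
are bounded.
\end{proposition}
\begin{proof}
Run the $(-S)$-MMP with scaling of $L$. We get
\[
 X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_k\xrightarrow{\ f\ }Z
\]
and numbers $0<t_0<\dots<t_k$ such that $L-t_iS$ is nef on $X_i$. Since $L$ is generic, $L-t_iS$ vanishes on just one extremal ray. So it is the pull-back of an ample class by the corresponding contraction $\phi_i\colon X_i\to Z_i$, where $\phi_k=f$.

By Lemma~\ref{lem:mono} and Proposition~\ref{pro:normal}, all the classes $N_{X_i}$ are bounded. They lie in a fixed lattice, so $k$ is bounded by Lemma~\ref{lem:mono}.

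Let $D_1,\dots,D_m$ be the prime divisors contracted by $X_0\dashrightarrow X_k$, together with the strict transforms of the pull-backs to $X_k$ of the generators of $\Nef(Z)$ in Lemma~\ref{lem:base}. None of them contains a component of $S$, and $m$ is bounded. The program is $(L-t_kS)$-nonpositive, so $L-t_kS$ is a nonnegative combination of the $D_j$. The classes $S,D_1,\dots,D_m$ span $N^1(X_0)$, and $S$ is not in the span of the others. Since $L$ is generic, we can write
\[
 L=t_kS+\sum x_jD_j\qquad\text{with all } x_j>0 .
\]

We show by descending induction that $X_i$ has a very ample divisor $H_i$ for which $X_i$, $\Delta$ and the transforms of the $D_j$ have bounded degree. We will use that, on a variety embedded by $A$, an effective divisor of degree $\delta$ is contained in a member of $|\delta A|$. The case $i=k$ follows from~\eqref{eq:nef} and Lemmas~\ref{lem:birkar} and~\ref{lem:base}.

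Let $i<k$. It suffices to find a very ample divisor $A$ on $Z_i$ for which $Z_i$ and the images of $S$ and of the $D_j$ have bounded degree. Indeed,~\eqref{eq:nef} and Lemma~\ref{lem:birkar} then give $H_i$, and every $D_j$ is contained in a member of a bounded multiple of $|\phi_i^*A|$. This includes an exceptional divisor of $\phi_i$, because it maps into the image of $S$. If $\phi_i$ is divisorial, we take $A=H_{i+1}$.

Suppose that $\phi_i$ is small, and let $R^+$ be the flipped ray of $Y=X_{i+1}$. It is $S$-negative, so it comes from $\NE(S_Y)$. We claim that there are bounded positive integers $y_0,\dots,y_m$ such that
\[
 M=y_0S+\sum y_jD_j
\]
is Cartier, nef, and zero exactly on $R^+$.

By induction, $(Y,\Delta+\sum D_j)$ belongs to a log bounded family. Hence $S$ and the $D_j$ have a bounded common Cartier index $I$~\cite[Lemma~2.24]{Bir19}. Their intersection numbers with fixed curves $C_1,\dots,C_l$ generating $\NE(S_Y)$ are bounded. Also, $(Y,\Delta+\epsilon D_j)$ is log canonical for a uniform $\epsilon>0$. To see this, take log resolutions in the family and recall that $a(E)\geq1/r$ for every $E$ other than the components of $S$.

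Assume that the claim fails along a sequence of such $Y$, so that the least possible value of $\max y_j$ tends to infinity. We may assume that $m$, the intersection numbers with the curves $C_1,\dots,C_l$, and the subset of these curves lying in $R^+$ are constant. For each $Y$ consider the vectors
\[
 I\,(S\cdot C_R,\ D_1\cdot C_R,\dots,D_m\cdot C_R)\in\zz^{m+1}
\]
given by Lemma~\ref{lem:rays}. They are uniformly bounded from below. So, after a fixed translation, they generate a monomial ideal $J_Y$. Antichains of monomial ideals are finite~\cite{Mac}. Thus, after passing to a subsequence, the ideal of the first member contains all the others.

On the first member, $L-t_iS=(t_k-t_i)S+\sum x_jD_j$ is nef and zero exactly on $R^+$. For positive coefficients this property amounts to finitely many rational equations and strict inequalities. So it also has a solution $(y_0,\dots,y_m)$ in positive multiples of $I$. On every later member the resulting divisor $M$ has the same degrees on $C_1,\dots,C_l$. It is positive on the curves $C_R$, by the inclusion of ideals. It is positive on the remaining extremal rays, where $S$ and the $D_j$ are nonnegative and not all zero. This contradiction proves the claim.

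The variety $Y$ is of Fano type over $Z_i$, because $X_i$ is. By the base point free theorem, $M$ is the pull-back of an ample Cartier divisor on $Z_i$. The pair $(Z_i,\Delta)$ is log canonical and Calabi--Yau. By effective base point freeness~\cite{Fuj}, Kodaira vanishing and Castelnuovo--Mumford regularity, a bounded multiple $A$ of this divisor is very ample. The required degrees are bounded, because $cH_{i+1}-M$ is effective for a bounded $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nef}]
Apply Proposition~\ref{pro:back} to the generic ample classes of $X$. By Proposition~\ref{pro:pol}, the resulting classes $H$ form finitely many orbits under $\Aut(X,\Delta)$. For a fixed $H$, the effective divisors of bounded degree have finitely many classes. So there is one rational polyhedral cone $\Pi\subseteq\Eff(X)$ whose translates contain all generic ample classes. The cone $\Nef(X)\cap\Pi$ is rational polyhedral by Lemma~\ref{lem:rays}, and Lemma~\ref{lem:loo} gives the fundamental domain.

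A contraction is determined by a face of $\Nef^e(X)$, and there are now finitely many faces up to the group. If $\Aut^*(X,\Delta)$ is finite, then $\Nef(X)$ is a finite union of rational polyhedral cones. Conversely, a group of lattice automorphisms preserving a pointed rational polyhedral cone with nonempty interior is finite.
\end{proof}

\subsection{Sharpness}
The construction below transfers the nef cone of $S$ to a blow-up of $X$. Cutkosky~\cite{Cut} and K\"uronya~\cite{Kur} used blow-ups along curves on quartic surfaces in a similar way.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Blowing up a smooth divisor $C\subset S$ is crepant and does not change $S$. The exceptional divisor restricts to $C$, and the normal class decreases by $C$. After finitely many such blow-ups, $N^1(X)\to N^1(S)$ is surjective.

Let $H$ be sufficiently ample and let $\widetilde X$ be the blow-up along a smooth member of $|(S+H)|_S|$. Denote by $\widetilde S$ the strict transform of $S$. The class $L=H+\widetilde S$ is trivial on $\widetilde S$, so it is nef and big. Since $H+\epsilon\widetilde S$ is ample for small $\epsilon>0$, the class $L-\frac12\widetilde S$ is ample. Hence a class near $L$ is nef if and only if its restriction to $\widetilde S$ is nef.

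Suppose that $\Nef^e(\widetilde X)$ has a rational polyhedral fundamental domain. By the first result of Looijenga, applied to the big cone, $\Nef(\widetilde X)$ is rational polyhedral near $L$. The restriction map is surjective and sends $L$ to zero, so $\Nef(S)$ is rational polyhedral. This proves the first assertion.

For $n=3$, a K3 surface has finitely generated Cox ring if and only if its nef cone is rational polyhedral~\cite{AHL}. So (1) implies (2). The converse is Theorem~\ref{thm:nef}.
\end{proof}

\section{Cox rings}\label{sec:cox}

In the proof of Theorem~\ref{thm:cox} we assume that every effective divisor on $T$ is nef. Then every big divisor on $T$ is ample. So $T$ has no nontrivial birational contraction, and $S_Y\cong T$ for every model $Y$.

It follows that \emph{every flip or flop between models is an isomorphism near $S$}. Indeed, on neither side is a curve of $S$ contracted. So $S$ is nonnegative on both extremal rays, hence trivial on them, hence disjoint from the contracted curves.

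\begin{lemma}\label{lem:semi}
Under the assumptions of Theorem~\ref{thm:cox}\,(2), every nef $\qq$-divisor $L$ on a model $Y$ is semiample.
\end{lemma}
\begin{proof}
Here $K_Y+S\sim0$, the divisor $S$ is smooth, and the different is zero. The local index one cover of the divisor $S$ is then \'etale over $S$ by purity, so $S$ is Cartier. Thus $Y$ is smooth along $S$ and has canonical Gorenstein singularities.

We argue by induction on the Picard number of $Y$. Each $S$-positive extremal ray contains a curve $C$ with $0<S\cdot C\leq2n$. So the minimum $t$ of $L\cdot C/S\cdot C$ over these rays exists and is rational. The divisor $L_0=L-tS$ is nef, and it descends along the contraction $Y\to Z$ of an $S$-positive ray. This contraction is not small, by the observation above. If it is divisorial, then $L_0$ is semiample by induction. If it is a fibration, then $L_0$ is semiample because $L_0|_S$ is semiample and $S$ dominates the normal variety $Z$.

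After scaling, $L_0$ is base point free and $t$ is an integer. The divisors $L_j=L_0+jS$ are nef for $0\leq j\leq t$. Suppose that $L_j$ is base point free and $j<t$. The injectivity theorem of Esnault--Viehweg and Ambro~\cite{Amb14} states that $H^1(M)\to H^1(M+D)$ is injective on a smooth projective variety, if $M\sim_\qq K+B$ for a normal crossing boundary $B$ and $D$ is effective with support in $B$. Apply it on a resolution $\mu$ of $Y$ which is an isomorphism near $S$, with $M=K+S+\mu^*L_j$ and $D=S$. By Grauert--Riemenschneider vanishing, we find that $H^1(Y,L_j)\to H^1(Y,L_{j+1})$ is injective.

So all the sections of the globally generated bundle $L_{j+1}|_S$ extend to $Y$. The base locus of $L_{j+1}$ is contained in $S$, hence empty. By induction on $j$, the divisor $L=L_t$ is base point free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cox}]
Let $L$ be a class in the interior of the movable cone. Write $L\equiv A+G$, with $A$ ample and $G$ effective and containing no component of $S$. For $0<\eta\ll\epsilon\ll1$ the class $\epsilon A+\eta S$ is ample. So
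\[
 \epsilon L\equiv K_X+(\Delta-\eta S+\epsilon G)+(\epsilon A+\eta S)
\]
is the log canonical class of a klt pair with big boundary. By~\cite{BCHM}, $L$ becomes nef after finitely many flips.

Thus the nef cones of the small $\qq$-factorial modifications cover the interior of the movable cone, and all these modifications are admissible. By Propositions~\ref{pro:back} and~\ref{pro:pol} they give finitely many pairs up to isomorphism. Choose one modification in each class, and a fundamental domain for each of them by Theorem~\ref{thm:nef}. Lemma~\ref{lem:loo}, applied to the sum of these cones, proves (1).

For (2), suppose that $\PsAut^*(X,\Delta)$ is finite. Then the movable cone is the union of the nef cones of finitely many small $\qq$-factorial modifications. Each of these cones is rational polyhedral by Theorem~\ref{thm:nef}, and is generated by semiample divisors by Lemma~\ref{lem:semi}. So $X$ is a Mori dream space, and its Cox ring is finitely generated by~\cite[Proposition~2.9]{HK}. Conversely, if the Cox ring is finitely generated, then the movable cone is rational polyhedral and $\PsAut^*(X,\Delta)$ is finite.
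\end{proof}

We end with two examples.

\begin{example}
Let $Y$ be a del Pezzo manifold of degree at most four and dimension $n\geq4$, with $-K_Y=(n-1)H$. Let $S$ be a general anticanonical divisor. Then $\Pic(S)$ is generated by the globally generated bundle $H|_S$. Theorems~\ref{thm:nef} and~\ref{thm:cox} apply to the successive blow-up of $Y$ along any number of smooth divisors of $S$, of any degrees.
\end{example}

\begin{example}\label{ex:mw}
Let $Y$ be a rational elliptic surface with a section, with infinite Mordell--Weil group, and with a fibre $F_0=2R_0+R_1+\dots+R_4$ of type $I_0^*$. Let $F$ be a smooth fibre. The pair $(Y,\frac12F_0+\frac12F)$ is plt and Calabi--Yau, with boundary $R_0\cong\pp^1$. Theorem~\ref{thm:nef} applies to the blow-up $X$ of $Y$ at any nonempty finite set of points of $R_0$ not on the other $R_i$.

The negative part of $-K_X$ is $R_0+\frac12(R_1+\dots+R_4)$, so $X$ has no klt Calabi--Yau boundary. A subgroup of finite index of the Mordell--Weil group preserves each $R_i$. It fixes four points of $R_0$, hence all of $R_0$, and so it lifts to $X$. Thus the group in Theorem~\ref{thm:nef} can be infinite.
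\end{example}

\begin{remark}
It is stated in~\cite{Tot} that the surface of~\cite[Example~6.10]{DZ}, which has a bi-anticanonical divisor of the same shape as $F_0$, leads to a counterexample to the cone conjecture. That pair is plt with boundary $\pp^1$, so Theorem~\ref{thm:nef} disagrees with this statement. As in Example~\ref{ex:mw}, any automorphism preserving the four outer components lifts to every blow-up at points of the central one.
\end{remark}

\end{document}
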